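\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\makeatletter\let\c@equation\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ran}{\rho_{\mathrm{an}}}
\newcommand{\rLS}{\rho^{\mathrm{LS}}_{\mathrm{dR}}}
\newcommand{\RS}{\mathrm{RS}}

\title{A short proof of the fiber bundle formula\\ for analytic torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

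\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of L\"uck, Schick and Thielmann for the
analytic torsion of the total space of a smooth fiber bundle. We construct a
Morse--Smale vector field on the total space whose cells are products of a cell
of the base and a cell of a fiber. By Fubini's theorem its finite-dimensional
Thom--Smale complex reproduces the Leray--Serre spectral sequence. The formula
then follows from one identity, a consequence of the Bismut--Zhang theorem,
applied to total space, fiber and base.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Consider a flat real vector bundle $V$ over a closed oriented Riemannian manifold
$M$, and give $V$ a metric, which need not be parallel. Write $\zeta_q$ for the
zeta function of the positive spectrum of the Laplacian on $\Omega^q(M;V)$. The
analytic torsion of Ray and Singer \cite{RS} is
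\begin{equation}
\ran(M;V)=\frac12\sum_q(-1)^q\,q\,\zeta_q'(0).
\end{equation}
Our aim is a short proof of the following theorem of L\"uck, Schick and Thielmann
\cite[Theorem 0.2]{LST}.

\begin{theorem}\label{main}
Let $F\to E\xrightarrow{f}B$ be a smooth fiber bundle in which all three manifolds
are closed, connected and oriented. Fix Riemannian metrics on $E$ and $B$, a
unimodular flat vector bundle $V$ over $E$, and a metric on $V$. If $\dim E$ is
even, require this metric to be unimodular. Then
\[
\ran(E;V)=\int_B\ran(F_b;V)\,\Pf_B+\sum_q(-1)^q\ran(B;\cH^q)+\rLS(f).
\]
\end{theorem}

The terms have the following meaning. The bundle $V$ is \emph{unimodular} if its
holonomy has determinant $\pm1$. A metric on $V$ is \emph{unimodular} if parallel
transport along every path has determinant $\pm1$ in orthonormal bases. The fiber
$F_b=f^{-1}(b)$ carries the restricted metrics. The form $\Pf_M$ is the
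Gauss--Bonnet--Chern integrand of $M$, and is zero if $\dim M$ is odd. Cohomology
always means de Rham cohomology, with the $L^2$ inner product of harmonic
representatives. In particular the spaces $H^q(F_b;V)$ form a flat bundle $\cH^q$
over $B$ with a metric.

Let $\cF^p\Omega\subset\Omega(E;V)$ be spanned by the forms $f^*\eta\wedge\omega$
with $\deg\eta\ge p$. This filtration gives the Leray--Serre spectral sequence
$(E_r,d_r)$, with $E_2^{p,q}=H^p(B;\cH^q)$, and isomorphisms
$\psi^{p,q}:\gr^pH^{p+q}(E;V)\to E_\infty^{p,q}$. The later pages inherit inner
products as subquotients of $E_2$, and $\gr^pH(E;V)$ inherits one as a subquotient
of $H(E;V)$. If $[[T]]$ denotes the logarithm of the product of the non-zero
singular values of a linear map $T$, then
\begin{equation}\label{LS}
\rLS(f)=\sum_{r\ge2}\sum_{p,q}(-1)^{p+q}[[d_r^{p,q}]]
-\sum_{p,q}(-1)^{p+q}[[\psi^{p,q}]].
\end{equation}
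(In \cite{LST} the first sum is grouped into the torsions of the complexes
$E_r^{p+r*,\,q-(r-1)*}$.)

The proof runs as follows. A parallel volume element $\mu$ of a graded flat bundle
$W$ over $M$ determines a volume element $\tau(M;W,\mu)$ of $H(M;W)$, which
involves no metric. For \emph{all} metrics on $M$ and $W$ one has
(Proposition \ref{key})
\[
\ran(M;W)=\ln|\tau(M;W,\mu)|-\int_M\ln|\mu|\,\Pf_M .
\]
The elements $\nu_b=\tau(F_b;V,\mu)$ form a parallel volume element of
$\cH=\bigoplus_q\cH^q$, and the spectral sequence carries $\tau(B;\cH,\nu)$ to
$\tau(E;V,\mu)$ (Theorem \ref{mult}). Adding up the displayed identities for $E$,
$F_b$ and $B$ gives Theorem \ref{main}. Apart from standard facts, we quote only
Theorems \ref{derham} and \ref{BZ}, due to Laudenbach \cite{La} and Bismut and
Zhang \cite{BZ}. Both are statements about a single manifold.

The original proof \cite{LST} uses the same results of Bismut and Zhang, together
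with those of M\"uller \cite{Mu}. It develops simple structures and Whitehead
torsion for fibrations, proves a formula for singular cochains, and transfers it to
differential forms through several changes of metric. The work closest to ours is
that of Burghelea and Haller \cite{BH}. They lift a Morse--Smale field from $B$ to
a Morse--Bott--Smale field on $E$, and obtain a generalization of Theorem
\ref{main} from a Morse--Bott extension of the Bismut--Zhang theorem. That
extension, itself deduced from \cite{BZ}, involves an infinite-dimensional
geometric complex, compactified trajectory spaces and regularized Mathai--Quillen
integrals. We share with them the idea of lifting a field from the base and
integrating over unstable manifolds, but need none of this apparatus. There are also
heat kernel approaches through the adiabatic limit, by Dai and Melrose \cite{DM}
for orthogonal $V$ and by Ma \cite{Ma} in the more general setting of torsion forms.

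Two further ingredients have known origins. Adding a fiberwise gradient to a lifted
one is the usual way to see the Leray--Serre spectral sequence in Morse theory; see
Hutchings \cite{Hu}, and compare Austin and Braam \cite{AB}. Lemma \ref{filtered}
goes back to Maumary \cite{Mau} and Freed \cite{Fr}, and a version of it is in
\cite[Section 4]{LST}. We prove it by the normal form of Barannikov \cite{Ba}. What
shortens the proof of Theorem \ref{main} is the use of the parallel volume $\nu$,
which removes all changes of metric from the fibered part of the argument, and of
cells that are exact products, which reduces the comparison of spectral sequences
to one application of Fubini's theorem.

The sections are:

\medskip
\begin{tabular}{ll}
\ref{s1}. & Volumes and spectral sequences\\
\ref{s2}. & Milnor volumes for flat vector bundles\\
\ref{s3}. & Morse--Smale fields on fiber bundles\\
\ref{s4}. & The fibration formula for Milnor volumes\\
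\ref{s5}. & The formula for analytic torsion\\
 & References
\end{tabular}

\section{Volumes and spectral sequences}\label{s1}

This section contains the linear algebra. For a finite-dimensional graded real
vector space $K$ put
$\det K=\bigotimes_n(\bigwedge^{\mathrm{top}}K^n)^{(-1)^n}$, with $\det0=\R$.
Bigraded spaces are graded by total degree. Elements of these lines, and maps
between them, are always taken \emph{up to sign}. A \emph{volume} of $K$ is a
non-zero element of $\det K$. A homogeneous basis determines a volume, and an inner
product on $K$ gives the norm $|\cdot|$ on $\det K$ for which orthonormal bases
have volumes of norm one. A finite filtration of $K$ identifies $\det K$ with
$\det\gr K$, isometrically for the subquotient inner products.

A finite-dimensional cochain complex $(C,d)$ has a homogeneous basis of the form
$\{a_i,da_i,z_j\}$ with $dz_j=0$. The canonical isomorphism
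\[
\kappa_C:\det C\to\det H(C)
\]
sends the volume of any such basis to the volume of the basis $\{[z_j]\}$. Suppose
that $C$ has an inner product, and give $H(C)$ the subquotient one. Choose the
$a_i$ and $z_j$ as orthonormal bases of $(\ker d)^\perp$ and
$\ker d\cap(\im d)^\perp$. Then $\{[z_j]\}$ is orthonormal, and the volume of
$\{a_i,da_i,z_j\}$ has logarithmic norm $\sum_n(-1)^{n+1}[[d^n]]$. Hence
\begin{equation}\label{norm}
\ln\|\kappa_C\|=\sum_n(-1)^n[[d^n]].
\end{equation}

Now let $C$ be any complex with a finite descending filtration by subcomplexes. If
the page $E_r$ of its spectral sequence is finite-dimensional, define
\[
\Lambda_r:\det E_r\xrightarrow{\kappa_{E_r}}\det E_{r+1}
\xrightarrow{\kappa_{E_{r+1}}}\cdots\to\det E_\infty
\xrightarrow{\psi^{-1}}\det\gr H(C)=\det H(C).
\]
For the Leray--Serre spectral sequence we write
$\Lambda=\Lambda_2:\det H(B;\cH)\to\det H(E;V)$. By \eqref{LS} and \eqref{norm},
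\begin{equation}\label{LSnorm}
\rLS(f)=\ln\|\Lambda\|.
\end{equation}

\begin{lemma}\label{filtered}
If $C$ is finite-dimensional, then $\Lambda_0=\kappa_C$ on $\det E_0=\det C$.
\end{lemma}

\begin{proof}
Any two flags in a finite-dimensional vector space have a common adapted basis,
that is, a basis such that each member of either flag is spanned by a subset of it.
Apply this to the filtration of $C^n$ and the flag $\im d\subset\ker d\subset C^n$.
We get a splitting $C^n=\im d\oplus Q^n\oplus P^n$ of filtered spaces with
$\ker d=\im d\oplus Q^n$. Apply it again in $P^n$, to its own filtration and the
one pulled back by the isomorphism $d:P^n\to\im d$. Together with adapted bases of
the $Q^n$, this gives a basis $\{a_i,da_i,z_j\}$ of $C$ adapted to the filtration.

Thus $C$ is a direct sum of filtered complexes, each spanned by one $z_j$ or by one
pair $a_i,da_i$. The $z_j$ survive to $E_\infty$. A pair whose filtration degrees
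differ by $r$ survives to $E_r$, where $d_r[a_i]=[da_i]$, and then disappears. So
each $\kappa_{E_r}$ sends the volume of the basis of $E_r$ to the volume of the
remaining basis of $E_{r+1}$, and we end with the volume of $\{[z_j]\}$.
\end{proof}

\section{Milnor volumes for flat vector bundles}\label{s2}

In this section we state the two results that we quote, and condense the second
into a single identity. Let $M$ be a closed connected oriented manifold.

A vector field $X$ on $M$ is a \emph{Morse field} if there is a function $h$ with
$Xh<0$ off the zeros of $X$, such that each zero $b$ is the center of a
\emph{Morse chart} $(u,v)\in\R^p\times\R^{\dim M-p}$ in which
\[
X=\sum u_i\partial_{u_i}-\sum v_j\partial_{v_j},\qquad
h=h(b)+\tfrac12(|v|^2-|u|^2).
\]
Equivalently, $X=-\operatorname{grad}h$ for a Morse function $h$ and a metric that
is Euclidean in Morse charts. The \emph{descending cell} $D_b$ and the
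\emph{ascending cell} $A_b$ consist of the points that flow to $b$ as
$t\to-\infty$ and $t\to+\infty$, respectively. We have $D_b\cong\R^p$, and
$p=\ind b$ is the index. The field is \emph{Morse--Smale} if all descending cells
are transverse to all ascending cells. Such fields exist \cite{Sm}.

Let $X$ be Morse--Smale and let $W$ be a flat bundle over $M$. Orient each $D_b$,
trivialize $W$ along it by parallel transport, and put
\[
C^p(X;W)=\bigoplus_{\ind b=p}W_b,\qquad
I_X:\Omega^p(M;W)\to C^p(X;W),\quad
\omega\mapsto\Big(\int_{D_b}\omega\Big)_b .
\]

\begin{theorem}[{\cite{La}, \cite[Theorem 2.9]{BZ}}]\label{derham}
The set $\overline{D_b}\setminus D_b$ is a union of descending cells of smaller
dimension, and the integrals above converge absolutely. The map $I_X$ is a chain map
to the Thom--Smale complex $(C(X;W),\partial_X)$ and induces an isomorphism on
cohomology.
\end{theorem}

We identify $H(C(X;W))$ with $H(M;W)$ by this isomorphism. A small neighborhood of
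$b$ meets no other descending cell of dimension $\ind b$. Forms supported there show
that $I_X$ is onto. Consequently $\partial_X$ is the only differential that makes
$I_X$ a chain map, and we need no other description of it.

Now choose metrics on $M$ and $W$. The line $\det H(M;W)$ has the $L^2$ norm
$|\cdot|$, the Ray--Singer norm $\|\cdot\|^{\RS}=e^{-\ran(M;W)}|\cdot|$, and the
Milnor norm $\|\cdot\|^X$, transported by $\kappa$ from $\det C(X;W)$. Put
$\theta(W)=d\ln|\sigma|^2$, where $\sigma$ is any non-zero local parallel section
of $\det W$.

\begin{theorem}[{\cite[Theorems 0.1 and 0.2]{BZ}}]\label{BZ}\
\begin{enumerate}
\item If the metric on $W$ is changed so that the norm on $\det W$ is multiplied by
a function $e^\phi$, then $\|\cdot\|^{\RS}$ is multiplied by
$\exp\int_M\phi\,\Pf_M$.
\item There is an integrable form $\Psi$ on the complement of the zeros of $X$,
depending only on $X$ and the metric of $M$, such that
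\[
\ln\big(\|\cdot\|^{\RS}/\|\cdot\|^X\big)=\int_M\theta(W)\wedge\Psi .
\]
\end{enumerate}
\end{theorem}

For a graded flat bundle $W=\bigoplus_qW^q$ put
$\ran(M;W)=\sum_q(-1)^q\ran(M;W^q)$. Taking alternating sums shows that Theorem
\ref{BZ} holds verbatim for graded $W$. A \emph{parallel volume} of $W$ is a
non-zero parallel section $\mu$ of $\det W$, defined up to sign. The individual
$W^q$ need not be unimodular for it to exist.

\begin{definition}
The \emph{Milnor volume} of a graded flat bundle $W$ with parallel volume $\mu$ is
\[
\tau(M;W,\mu)=\kappa_{C(X;W)}\Big(\bigotimes_b\mu_b^{(-1)^{\ind b}}\Big)
\in\det H(M;W),
\]
where $b$ runs over the zeros of a Morse--Smale field $X$.
\end{definition}

\begin{proposition}\label{key}
For every $X$ and all metrics on $M$ and the $W^q$,
\[
\ran(M;W)=\ln|\tau(M;W,\mu)|-\int_M\ln|\mu|\,\Pf_M .
\]
\end{proposition}

\begin{proof}
Write $\tau=\tau(M;W,\mu)$. If $W=0$, then $\mu$ is a positive constant and
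$\tau=\mu^{\chi(M)}$, so the claim is the Gauss--Bonnet--Chern theorem. Otherwise
multiply the metric of one non-zero $W^q$ by a function so that $\mu$ has norm one
everywhere. For this metric $\theta(W)=0$ and $\|\tau\|^X=1$, so
$\|\tau\|^{\RS}=1$ by Theorem \ref{BZ}.2. Going back to the given metric multiplies
the norm on $\det W$ by $|\mu|$. Theorem \ref{BZ}.1 therefore gives
$\ln\|\tau\|^{\RS}=\int_M\ln|\mu|\,\Pf_M$, which is the claim.
\end{proof}

The proposition determines $|\tau|$, so $\tau$ does not depend on $X$. Its
definition uses no metric. Hence it is preserved by diffeomorphisms covered by
isomorphisms of flat bundles that preserve the parallel volumes.

\begin{corollary}\label{nu}
Let $f$ be as in Theorem \ref{main} and let $\mu$ be a parallel volume of $V$. Then
$\nu_b=\tau(F_b;V,\mu)$ defines a parallel volume $\nu$ of $\cH$.
\end{corollary}

\begin{proof}
Over a ball in $B$, the bundle $E$ is a product and $(V,\mu)$ is pulled back from
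the fiber. The resulting identifications of the fibers preserve $\tau$, and on
cohomology they are the parallel transport of $\cH$.
\end{proof}

\section{Morse--Smale fields on fiber bundles}\label{s3}

In this section we decompose $E$ into product cells.

\begin{lemma}\label{cells}
Let $X$ be a Morse--Smale field on $B$. There are a Morse--Smale field $Z$ on $E$
and, for each zero $b$ of $X$, a Morse--Smale field $Y_b$ on $F_b$ and a
trivialization $f^{-1}(D_b)\cong D_b\times F_b$ that is the identity over $b$, with
the following property. The zeros of $Z$ are the zeros $y\in F_b$ of the fields
$Y_b$, and the descending cell of $Z$ at $y$ is $D_b\times D_y$, where
$D_y\subset F_b$ is the descending cell of $Y_b$.
\end{lemma}

\begin{proof}
Let $h$ be a function for $X$. Choose small disjoint Morse charts
$U_b=\{|u|^2+|v|^2<4\delta^2\}$, trivializations $f^{-1}(U_b)\cong U_b\times F_b$
that are the identity over $b$, and a lift $\widetilde X$ of $X$ to $E$ that equals
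$(X,0)$ over each $U_b$. Let $\beta_b\ge0$ be equal to $1$ near $b$ and supported
in the open ball of radius $\delta$. For Morse--Smale fields $Y_b$ on $F_b$ with
functions $h_b$, arbitrary for the moment, put
\[
Z=\widetilde X+\sum_b\beta_bY_b,\qquad
h_E=h\circ f+\varepsilon\sum_b\beta_bh_b .
\]

\emph{Step 1: $Z$ is a Morse field.} We have
\[
Zh_E=Xh+\varepsilon\sum_b\big((X\beta_b)h_b+\beta_b^2\,Y_bh_b\big).
\]
On the supports of the $d\beta_b$ the function $Xh$ has a negative upper bound. So
for small $\varepsilon>0$ we get $Zh_E<0$ except at the zeros $y\in F_b$ of the
$Y_b$. At such a point the product of the two Morse charts, with the fiber
coordinates multiplied by $\sqrt\varepsilon$, is a Morse chart. Denote the cells of
$Z$ by $D^Z_y$ and $A^Z_y$.

\emph{Step 2: the cells are products.} Since $Z$ projects to $X$, the cell $D^Z_y$
lies over $D_b$. Every non-constant trajectory in $D_b$ crosses the annulus
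$R_b=\{v=0,\ \delta<|u|<2\delta\}$ exactly once, and $Z=(X,0)$ over $R_b$. So the
flow of $Z$ extends the trivialization from the disc $\{v=0\}\subset U_b$ to all of
$D_b$, in such a way that $Z=(X,\beta_bY_b)$ on $D_b\times F_b$. In backward time
the fiber coordinate follows a trajectory of $Y_b$, eventually with $\beta_b=1$.
Hence $D^Z_y=D_b\times D_y$. In the same way $A^Z_y=A_b\times A_y$ in a
trivialization over $A_b$ that agrees with the given one near $b$.

\emph{Step 3: transversality.} Consider zeros $y\in F_b$ and $z\in F_a$. If $a=b$,
then $D^Z_y\cap A^Z_z$ lies in $F_b$, and the intersection is transverse by Step 2
because $Y_b$ is Morse--Smale. If $a\ne b$, every trajectory in $D^Z_y\cap A^Z_z$
passes over $R_b$, so it suffices to obtain transversality there.

The map $f:A^Z_z\to A_a$ is a submersion and $A_a$ is transverse to $D_b$. So
$A^Z_z$ meets $f^{-1}(R_b)=R_b\times F_b$ transversally, in a submanifold
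$N_{b,z}$. The part of $D^Z_y$ over $R_b$ is $R_b\times D_y$. It therefore suffices
to arrange that
\begin{equation}\label{trans}
\pr:N_{b,z}\to F_b\ \text{ is transverse to }D_y
\quad\text{for all zeros }y\in F_b,\ z\notin F_b .
\end{equation}
On $R_b$ we have $h<h(b)-\delta^2/2$, while $h>h(c)-\delta^2/2$ on the support of
$\beta_c$. So forward trajectories from $R_b$ avoid that support whenever
$h(c)\ge h(b)$, and the sets $N_{b,z}$ depend only on the $Y_c$ with $h(c)<h(b)$.
We may thus achieve \eqref{trans} by modifying the $Y_b$ one at a time, in order of
increasing $h(b)$.

To modify $Y_b$, take vector fields $\xi_1,\dots,\xi_k$ that span every tangent
space of $F_b$, and let $g_s$ be the time-one flow of $\sum s_i\xi_i$. For $s$ in a
small ball the map $(s,n)\mapsto g_s(\pr n)$ is a submersion. By Sard's theorem
there is an $s$ for which each of the finitely many maps
$g_s\circ\pr:N_{b,z}\to F_b$ is transverse to each $D_y$. Replace $Y_b$ by
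$g_s^*Y_b$, whose descending cells are the $g_s^{-1}(D_y)$.
\end{proof}

\section{The fibration formula for Milnor volumes}\label{s4}

In this section we compute the Milnor volume of the total space. First recall the
initial pages of the Leray--Serre spectral sequence \cite{Hat}. Sending
$f^*\eta\wedge\omega$ to $\eta$ times the restriction of $\omega$ to the fibers
identifies $E_0^{p,q}$ with the $p$-forms on $B$ with values in fiberwise
$q$-forms. In a local trivialization one reads off that $d_0$ is $(-1)^p$ times the
fiberwise differential, that $E_1^{p,q}=\Omega^p(B;\cH^q)$, and that $d_1$ is the
differential of the flat bundle $\cH^q$. This is the identification
$E_2^{p,q}=H^p(B;\cH^q)$ used in \eqref{LS}.

\begin{theorem}\label{mult}
With $\mu$ and $\nu$ as in Corollary \ref{nu},
\[
\Lambda\big(\tau(B;\cH,\nu)\big)=\tau(E;V,\mu).
\]
\end{theorem}

\begin{proof}
Take $X$, $Y_b$ and $Z$ from Lemma \ref{cells}, and orient the cells of $Z$ as
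products. Put $C=C(Z;V)$, so that $C^n=\bigoplus_bC^{n-\ind b}(Y_b;V)$ as a vector
space. Let $\cF^pC$ be the sum of the terms with $\ind b\ge p$. A form in
$\cF^p\Omega$ restricts to zero on $f^{-1}(D_b)$ if $\dim D_b<p$. Hence
$I_Z(\cF^p\Omega)\subset\cF^pC$.

Let $\omega\in\cF^p\Omega^{p+q}$ and $\ind b=p$. Since $D_b$ is contractible,
parallel transport identifies $V$ over $D_b\times F_b$ with the pullback of
$V|_{F_b}$. There we can write $\omega=\eta\wedge\alpha_x$, where $\eta$ is a
volume form on $D_b$ and $\alpha_x\in\Omega^q(F_b;V)$ depends smoothly on
$x\in D_b$. By Fubini's theorem on the cells $D_b\times D_y$, the $b$-component of
$I_Z\omega$ is
\begin{equation}\label{fubini}
(I_Z\omega)_b=\int_{x\in D_b}I_{Y_b}(\alpha_x)\,\eta\ \in\ C^q(Y_b;V).
\end{equation}
This formula determines the first pages of the spectral sequence of $C$.

\emph{The page $E_0$.} Take $\omega$ to be the product of a $p$-form supported near
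$b$ and a form on $F_b$. As $I_X$ and $I_{Y_b}$ are onto, \eqref{fubini} shows that
$\gr I_Z$ is onto. So $\cF^pC=I_Z(\cF^p\Omega)$ is a subcomplex, and $I_Z$ induces
a morphism $(I_r)$ of spectral sequences with $I_0$ onto. The differential $d_0$ of
the de Rham complex replaces $\alpha_x$ by $(-1)^pd\alpha_x$, which changes
\eqref{fubini} by applying $(-1)^p\partial_{Y_b}$. Hence
\[
\big(E_0^{p,*}(C),d_0\big)=\bigoplus_{\ind b=p}\big(C^*(Y_b;V),(-1)^p\partial_{Y_b}\big).
\]

\emph{The page $E_1$.} It follows that
$E_1^{p,q}(C)=\bigoplus_{\ind b=p}H^q(F_b;V)=C^p(X;\cH^q)$. If $d_0[\omega]=0$,
then all $\alpha_x$ are closed, and the cohomology class of \eqref{fubini} is
$\int_{D_b}[\alpha_x]\,\eta$. The trivialization over $D_b$ induces the parallel
transport of $\cH^q$, so this says that
\[
I_1=I_X:\Omega^p(B;\cH^q)\to C^p(X;\cH^q).
\]
Since $I_X$ is onto, the differential $d_1$ of $C$ is $\partial_X$.

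\emph{The later pages.} By Theorem \ref{derham}, $I_2$ is an isomorphism, namely
our identification of $H(B;\cH)$ with $H(C(X;\cH))$. So $I_r$ is an isomorphism for
all $r\ge2$, and the map $\Lambda_2$ of $C$ is $\Lambda$.

Now follow the volume of $C$ defined by $\mu$ through the spectral sequence:
\[
\bigotimes_b\Big(\bigotimes_{y}\mu_y^{(-1)^{\ind y}}\Big)^{(-1)^{\ind b}}
\ \overset{\kappa_{E_0}}{\longmapsto}\ \bigotimes_b\nu_b^{(-1)^{\ind b}}
\ \overset{\kappa_{E_1}}{\longmapsto}\ \tau(B;\cH,\nu)
\ \overset{\Lambda}{\longmapsto}\ \Lambda\big(\tau(B;\cH,\nu)\big).
\]
Here $y$ runs over the zeros of $Y_b$, and $\ind y$ is its index for $Y_b$. By
Lemma \ref{filtered} the composite is $\kappa_C$, which sends this volume to
$\tau(E;V,\mu)$.
\end{proof}

\section{The formula for analytic torsion}\label{s5}

We can now prove Theorem \ref{main}. Since $V$ is unimodular, it has a parallel
volume $\mu$. Put $\phi=\ln|\mu|$, $\tau_E=\tau(E;V,\mu)$ and
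$\tau_B=\tau(B;\cH,\nu)$. Proposition \ref{key} for $E$, $F_b$ and $B$, and Theorem
\ref{mult} combined with \eqref{LSnorm}, give
\begin{align*}
\ran(E;V)&=\ln|\tau_E|-\int_E\phi\,\Pf_E,\\
\ran(F_b;V)&=\ln|\nu_b|-\int_{F_b}\phi\,\Pf_{F_b},\\
\sum_q(-1)^q\ran(B;\cH^q)&=\ln|\tau_B|-\int_B\ln|\nu_b|\,\Pf_B,\\
\rLS(f)&=\ln|\tau_E|-\ln|\tau_B|.
\end{align*}
Integrate the second line against $\Pf_B$, and subtract it and the last two lines
from the first. For any metric on $V$ we obtain
\begin{multline*}
\ran(E;V)-\int_B\ran(F_b;V)\,\Pf_B-\sum_q(-1)^q\ran(B;\cH^q)-\rLS(f)\\
=\int_B\Big(\int_{F_b}\phi\,\Pf_{F_b}\Big)\Pf_B-\int_E\phi\,\Pf_E .
\end{multline*}
If the metric on $V$ is unimodular, we can choose $\mu$ with $\phi=0$. If $\dim E$
is odd, then $\Pf_E=0$, and $\Pf_B=0$ or $\Pf_{F_b}=0$. In either case the right
side vanishes, and Theorem \ref{main} is proved. \qed

\end{document}
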